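\documentclass[aps,prl,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Persistent current of a hard-core gas with a mobile impurity\\
of arbitrary mass and charge in a one dimensional mesoscopic ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A ring with $N$ spinless electrons, or hard-core bosons, and one mobile
impurity is studied without the Bethe ansatz. The impurity may have any finite
mass and charge and any penetrable short-range potential, repulsive or
attractive. It is proved that at fixed density the persistent current is the
sawtooth of the clean ring, up to a correction of relative order $1/N$. This
order is optimal. The proof rests on a parabolic lower bound for the dispersion
of the impurity, uniform in $N$, which also shows that its effective mass stays
finite. The conclusion fails if the impurity is immobile or impenetrable.
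\end{abstract}

\maketitle

A ring that encloses a magnetic flux carries an equilibrium current if the
wave function keeps its phase around it \cite{BY}. For free electrons in a
clean one dimensional ring the current is a sawtooth function of the flux
\cite{Cheung}. A rotationally invariant interaction leaves the flux coupled to
the center of mass only \cite{MWL}, whereas a fixed scatterer changes the size
and the shape of the current however long the ring is \cite{GP}. Li and Ma
\cite{LM} considered a mobile impurity and concluded that it has no effect when
the number $N$ of electrons is large. Their Bethe ansatz presupposes scattering
without diffraction, which fails in general for unequal masses \cite{McG1}.
The case of equal masses and contact interaction is solvable \cite{McG2}, also
with a flux acting on the impurity \cite{Unal}. For other masses the impurity
has been treated by Luttinger liquid theory \cite{Lam} and variationally
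\cite{GC}, and in a Bose gas with flux by mean-field theory \cite{Brau}.
Rigorous bounds are known for the velocity of an injected impurity, and they
are informative at weak coupling \cite{Lych}. A lower bound on the dispersion
is known for polarons coupled linearly to a Bose field \cite{Polzer}. We know
of no proof, however, that an impurity of general mass and coupling in a Fermi
sea keeps a nonflat dispersion as $N\to\infty$. The current depends on this,
because the ground state jumps between sectors of total momentum whenever the
jump costs little energy. This letter gives such a proof and determines the
current from it. We first recall the clean ring. We then add the impurity,
prove the bound (\ref{disp}) on its dispersion, and derive the current
(\ref{main}). At the end we show that the assumptions on the impurity are
needed.

The host consists of $N$ particles of mass $m$ and charge $e$ on a ring of
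length $L$. They are either hard-core bosons or spinless electrons, on which a
contact interaction of any strength has no effect. We measure the flux $\phi$
in flux quanta and set $\hbar=2m=L/N=1$, so that the ring has length $N$. We
use symmetric periodic wave functions that vanish when two host coordinates
coincide. Multiplication by $\prod_{i<j}{\rm sgn}\sin[\pi(x_j-x_i)/N]$ turns
them into wave functions of free fermions \cite{Gir} with momenta
\[
k\in\frac{2\pi}{N}\Bigl(\mathbb Z+\frac{N+1}{2}\Bigr).
\]
This map commutes with translations and with multiplication by symmetric
functions, and we identify the two descriptions. The Fermi sea consists of the
$N$ levels with $|k|<\pi$, and all energies are counted from its kinetic energy
$E_{\rm sea}$.

Let $\alpha\in[-\frac12,\frac12]$ be congruent to $\phi$ modulo 1, or to
$\phi+\frac12$ if the host is an even number of electrons. After a gauge
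transformation the flux replaces each momentum $p_j=-i\partial/\partial x_j$ by
$p_j-A$, where $A=2\pi\alpha/N$. The clean ring has ground state energy $NA^2$.
Its current, which is minus the derivative of the energy with respect to
$\phi$, is therefore
\begin{equation}
I(\phi)=-I_0\,\alpha ,\qquad I_0=8\pi^2/N .
\label{clean}
\end{equation}
In ordinary units $I_0=Neh/mL^2$.

We now add an impurity with coordinate $X$, momentum $p$, mass $\mu m$ and
charge $\nu e$, where $0<\mu<\infty$ and $\nu$ is real. Let
$\beta\in[-\frac12,\frac12]$ be congruent to $\nu\phi$ modulo 1, and put
$B=2\pi\beta/N$. The Hamiltonian is
\begin{equation}
H(\alpha,\beta)=\sum_{j=1}^N(p_j-A)^2-E_{\rm sea}+\frac{(p-B)^2}{\mu}+W,
\qquad W=\sum_{j=1}^N V(x_j-X).
\label{ham}
\end{equation}
Here $V$ is any finite signed measure supported in an interval $[-R,R]$. This
includes the contact potential $v\delta(x)$ of Ref.~\cite{LM} for every real
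$v$. The data $\mu$, $\nu$ and $V$ are held fixed, and $N$ is taken
sufficiently large. The letter $C$ denotes constants that depend neither on $N$
nor on the flux.

Write $H=H(0,0)$, and let $E$ be its lowest eigenvalue. It commutes with the
total momentum $\hat P=P_h+p$, where $P_h=\sum_jp_j$. Let $E(P)$ be its lowest
eigenvalue at total momentum $P\in(2\pi/N)\mathbb Z$, and let $[P]$ be the
distance from $P$ to $2\pi\mathbb Z$. A momentum $2\pi$ can be put into a
supercurrent at a cost of order $1/N$ \cite{Bloch}, so $[P]$ is the relevant
variable. We shall prove that {\em there is a constant $c=c(\mu,V)>0$ such
that, for all large $N$ and all $P$,}
\begin{equation}
E(P)-E\ \ge\ c\,[P]^2 .
\label{disp}
\end{equation}
The idea is as follows. If (\ref{disp}) failed, the phase of some eigenfunction
would almost commute with every operator that acts near the impurity. On states
of low energy, the translation by one mean spacing is close to such an
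operator. But this translation multiplies the phase by $e^{iP}$.

We need one standard estimate. Let $a_k$ be the fermion annihilators and
$\psi(x)=N^{-1/2}\sum_ke^{ikx}a_k$. Put $b_k=a_k$ for $|k|>\pi$ and
$b_k=a_k^\dagger$ for $|k|<\pi$. On the $N$-particle space $H=H_0+W$, with
\[
H_0=\frac{p^2}{\mu}+T,\qquad T=\sum_k\omega_kb_k^\dagger b_k,\qquad
\omega_k=|k^2-\pi^2|,\qquad W=\int V(dy)\,(\psi^\dagger\psi)(X+y).
\]
We write $\langle O\rangle_f=\langle f,Of\rangle$, in the sense of quadratic
forms. Let $\psi_{>\Lambda}$ be the part of $\psi$ with $|k|>\Lambda\ge2\pi$.
The anticommutation relations and the Schwarz inequality give
\begin{equation}
\Bigl\|\sum_ku_ka_k\Bigr\|^2=\sum_k|u_k|^2,\qquad
\|\psi_{>\Lambda}(x)f\|^2\le\frac1N\sum_{|k|>\Lambda}\frac{1}{\omega_k}\,
\langle T\rangle_f\le\frac C\Lambda\langle T\rangle_f .
\label{field}
\end{equation}
Thus $\psi^\dagger\psi\le C\Lambda+CT/\Lambda$, and a large fixed $\Lambda$
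gives
\begin{equation}
H_0\pm W\ \ge\ \tfrac12H_0-C .
\label{form}
\end{equation}
The Fermi sea with $p=0$ is a trial state of energy $V(\mathbb R)$, so
$|E|\le C$.

The first step reduces (\ref{disp}) to momenta with $[P]\ge\pi/2$. Let $\Psi$
be a normalized eigenfunction with momentum $P$ and energy $E(P)$. In the
symmetric description write
\[
\Psi=\Theta g,\qquad g=|\Psi|,\qquad|\Theta|=1,
\]
with $\Theta=e^{iPX}$ where $\Psi=0$. A common shift of all coordinates by $s$
leaves $g$ unchanged and multiplies $\Theta$ by $e^{iPs}$. For an integer
$n\ge1$ the function $\Theta^ng$ has momentum $nP$. It is a Lipschitz function
of $\Psi$, so it lies in the form domain. The chain rule gives
\[
|\partial(\Theta^ng)|^2=|\partial g|^2+n^2\bigl(|\partial\Psi|^2-|\partial g|^2\bigr)
\]
almost everywhere, for each partial derivative $\partial$. The interaction
energy depends on $g$ only. Hence $\Theta^ng$ has energy
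$\langle H\rangle_g+n^2(E(P)-\langle H\rangle_g)$. Also
$E\le\langle H\rangle_g\le E(P)$, because $|\partial g|\le|\partial\Psi|$
\cite{LL}. It follows that $E=E(0)$ and
\begin{equation}
E(nP)-E\ \le\ n^2\,\bigl(E(P)-E\bigr).
\label{mult}
\end{equation}
If $[P]>0$, take for $n$ the integer part of $\pi/[P]$. Then
$[nP]=n[P]\ge\pi/2$. So (\ref{disp}) holds with $c=\Delta/\pi^2$ once we find
$\Delta>0$ such that, for all large $N$,
\begin{equation}
E(P)-E\ge\Delta\qquad\mbox{whenever }[P]\ge\pi/2 .
\label{gap}
\end{equation}

The second step concerns $U=e^{iP_h}$, which translates the host by one mean
spacing. For an interval $J_i$ containing $n_i$ allowed momenta, define
$d_i=n_i^{-1/2}\sum_{k\in J_i}b_k$. We claim that {\em for each $\ell\ge1$
there are disjoint bounded intervals $J_1,\dots,J_r$ avoiding $\pm\pi$, and
angles $\vartheta_1,\dots,\vartheta_r$, all independent of $N$, such that}
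\begin{equation}
\|(U-U')f\|\le\tfrac12,\qquad
U'=\exp\Bigl(i\sum_{i=1}^r\vartheta_id_i^\dagger d_i\Bigr),
\label{local}
\end{equation}
{\em for all large $N$ and every normalized $f$ that vanishes for $|X|>\ell$
and has $\langle H\rangle_f\le E+\frac1{16}$.} The proof adapts the block modes
that Lieb and Thomas used for the Fr\"ohlich polaron \cite{LT}.

Divide the set $\{k:|k|\le\Lambda,\ \bigl||k|-\pi\bigr|\ge\eta\}$, with
$0<\eta<1$, into intervals $J_i$ of length at most $\sigma$ and midpoints
$k_i$. Put
\[
\psi'(x)=N^{-1/2}\sum_ie^{ik_ix}\sum_{k\in J_i}a_k .
\]
This is a linear combination of the $d_i$ and $d_i^\dagger$. By (\ref{field}),
for $|x|\le\ell+R$,
\[
\|(\psi(x)-\psi'(x))f\|^2\le
C\Bigl(\eta+\frac1N+\frac1\Lambda+\Lambda\sigma^2(\ell+R)^2\Bigr)
\langle1+T\rangle_f ,
\]
while $\|\psi(x)f\|^2\le C\langle1+T\rangle_f$. On each $J_i$ we have
$\omega_k\ge\pi\eta$ and $|\omega_k-\omega_{k_i}|\le2\Lambda\sigma$. Let $W'$
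be $W$ with $\psi$ replaced by $\psi'$, and define
\begin{align*}
H_b&=\frac{p^2}{\mu}+\sum_i\omega_{k_i}d_i^\dagger d_i+W',\\
T_\perp&=\sum_i\omega_{k_i}{\cal N}_i+\sum_{k\notin\cup J_i}\omega_kb_k^\dagger b_k,
\qquad{\cal N}_i=\sum_{k\in J_i}b_k^\dagger b_k-d_i^\dagger d_i\ \ge0 .
\end{align*}
Given $0<\kappa\le\frac14$, choose first $\eta$ small and $\Lambda$ large, and
then $\sigma\le\kappa\pi\eta$ small. The estimates above yield
\begin{equation}
|\langle H-H_b-T_\perp\rangle_f|\le\kappa\,\langle1+T\rangle_f
\label{block}
\end{equation}
for large $N$ and all $N$-particle states that vanish for $|X|>\ell$. In the
rest of this step $C$ is also independent of $\kappa$ and of the intervals.

The operator $H_b$ involves only $X$ and the $r$ modes $d_i$, and $T_\perp$
involves only the modes orthogonal to them. Let $E_b$ be the lowest eigenvalue
of $H_b$ on the whole Fock space of the $d_i$, with Dirichlet conditions at
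$X=\pm\ell$. For $f$ as in the claim, (\ref{form}) gives
$\langle T\rangle_f\le C$, and then (\ref{block}) gives
\begin{equation}
E_b+\langle T_\perp\rangle_f\le E+\tfrac1{16}+C\kappa .
\label{low}
\end{equation}
In particular $E_b\le C$.

To bound $E$ from above, note that $H_b$ conserves the number of particles
minus holes. It thus has a ground state in which this number has a definite
value $Z$, with $|Z|\le r$. We restore the particle number $N$ by placing $|Z|$
holes or particles in the levels nearest to $k=\pi$. For large $N$ these levels
lie outside the $J_i$, and the cost in $T_\perp$ is at most $Cr^2/N$. The
resulting state has $\langle H_b+T_\perp\rangle=E_b+o(1)$. It has
$\langle T\rangle\le C$, because (\ref{form}) and (\ref{block}) imply
$\langle H_b+T_\perp\rangle\ge\frac14\langle T\rangle-C$. Hence
$E\le E_b+C\kappa+o(1)$, and (\ref{low}) becomes
\begin{equation}
\langle T_\perp\rangle_f\le\tfrac1{16}+C\kappa+o(1).
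\label{rest}
\end{equation}

Now let $s_k=1$ for $|k|>\pi$ and $s_k=-1$ for $|k|<\pi$. Particles and holes
are equal in number, so $P_h=\sum_ks_k(k-\pi)b_k^\dagger b_k$. Therefore
$U=e^{iQ}$ with $Q=\sum_k\theta_kb_k^\dagger b_k$, for any choice of
$\theta_k\equiv s_k(k-\pi)$ modulo $2\pi$. At the midpoints $k_i$ and outside
the $J_i$ we take a representative of least modulus. It satisfies
\[
|\theta_k|\le\bigl||k|-\pi\bigr|\le\omega_k/\pi .
\]
We put $\vartheta_i=\theta_{k_i}$, and $\theta_k=\vartheta_i+s_k(k-k_i)$ for
$k\in J_i$. Define
\[
Q_b=\sum_i\vartheta_id_i^\dagger d_i,\qquad
Q_\perp=\sum_i\vartheta_i{\cal N}_i+\sum_{k\notin\cup J_i}\theta_kb_k^\dagger b_k .
\]
The operators $Q$, $Q_b+Q_\perp$ and $T$ are diagonal in the occupation
numbers, and $|Q-Q_b-Q_\perp|\le\sigma T/(\pi\eta)\le\kappa T$. Moreover $Q_b$
commutes with $Q_\perp$. We also have $|Q_\perp|\le T_\perp/\pi$, since
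$Q_\perp$ and $T_\perp$ are combinations of the same commuting nonnegative
operators. Using $|e^{ix}-1|^2\le2|x|$ twice, we find
\[
\|(U-U')f\|\le\bigl(2\kappa\langle T\rangle_f\bigr)^{1/2}
+\bigl(2\langle T_\perp\rangle_f/\pi\bigr)^{1/2}.
\]
By (\ref{rest}) the right side is at most $(8\pi)^{-1/2}+C\kappa^{1/2}+o(1)$.
A small fixed $\kappa$ gives (\ref{local}).

For the third step, suppose that (\ref{gap}) is false. Then along some sequence
$N\to\infty$ there are eigenfunctions $\Psi=\Theta g$ as above with
\begin{equation}
[P]\ge\pi/2,\qquad\varepsilon=E(P)-E\to0 .
\label{contra}
\end{equation}
Until we reach a contradiction, vectors and operators stand for sequences
indexed by these $N$, and $\|\cdot\|_*=\limsup_N\|\cdot\|$. If a function
$\Gamma$ is invariant under common shifts of all coordinates, then
\begin{equation}
\bigl\|\sqrt N\,1_{|X|\le M}\,\Gamma\bigr\|=\sqrt{2M}\,\|\Gamma\|
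\qquad(2M\le N).
\label{window}
\end{equation}
Call $h$ {\em dominated} if $|h|\le M\sqrt N\,1_{|X|\le M}\,g$ pointwise for
some $M$ independent of $N$. Let $\cal D$ be the closure of the dominated
sequences in $\|\cdot\|_*$. Let $\cal A$ be the set of uniformly bounded
operators $O$ such that
\[
Oh\in{\cal D}\quad\mbox{and}\quad\|[O,\Theta]h\|_*=0
\qquad\mbox{for all }h\in{\cal D}.
\]
It suffices to check this for dominated $h$. The identity
$[OO',\Theta]=O[O',\Theta]+[O,\Theta]O'$ shows that $\cal A$ is an algebra. It
is closed in $\|\cdot\|_*$, and it contains all uniformly bounded
multiplication operators. We claim that {\em $e^{-tH_0}$ belongs to $\cal A$
for every $t>0$.}

Consider the three operators
\[
K_0=e^{-tH_0},\qquad K_\pm=e^{-t[H_0\pm(W-E)]}.
\]
We have $0\le K_+\le1$, and $\|K_-\|\le C_t$ by (\ref{form}). This last bound
requires the impurity to be penetrable. The Feynman--Kac formula expresses the
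three kernels as integrals over the same positive measure on Brownian paths,
killed when two host particles meet. The weights are $1$ and
$\exp[\mp\int_0^t(W-E)\,ds]$. For a measure $V$ the time integral is defined by
local times; see Ref.~\cite{AM} for the formula with Kato class measures. The
kernels are thus nonnegative, and the Schwarz inequality gives
\begin{equation}
K_0(z,z')^2\le K_+(z,z')\,K_-(z,z'),
\label{schwarz}
\end{equation}
where $z=(X,x_1,\dots,x_N)$.

Since $(1-K_+)^2\le1-K_+\le t(H-E)$, we have $\|K_+g-g\|^2\le t\varepsilon$.
Since $K_+\Psi=e^{-t\varepsilon}\Psi$, we have
\[
\int K_+(z,z')\,|\Theta(z)-\Theta(z')|^2g(z')\,dz'
=2\,(K_+g-e^{-t\varepsilon}g)(z).
\]
Put $D(z)=\int K_0(z,z')|\Theta(z)-\Theta(z')|\,g(z')\,dz'$, which is shift
invariant. From (\ref{schwarz}) and the Schwarz inequality,
\begin{equation}
\|D\|^2\le2\,\|K_+g-e^{-t\varepsilon}g\|\;\|K_-g\|\to0 .
\label{flat}
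\end{equation}
In the same way, for every $\lambda>0$,
\begin{equation}
K_0g\le(K_+g\cdot K_-g)^{1/2}\le\lambda g+\Gamma,\qquad
\Gamma=\lambda|K_+g-g|+\lambda^{-1}K_-g .
\label{dom}
\end{equation}
Here $\Gamma$ is shift invariant and $\|\Gamma\|_*\le C_t/\lambda$.

Let $h$ be dominated with constant $M$. Because $K_0=e^{-tT}e^{-tp^2/\mu}$, the
parts of $K_0h$ and $K_0\Theta h$ with $|X|>M'$ are bounded in norm by a
Gaussian tail. They tend to zero as $M'\to\infty$, uniformly in $N$. For
$|X|\le M'$ we use the pointwise bound $|[K_0,\Theta]h|\le M\sqrt N\,D$.
Together with (\ref{window}) and (\ref{flat}) it gives
$\|[K_0,\Theta]h\|_*=0$. Next restrict $K_0h$ to $|X|\le M'$ and cut off its
modulus at $\lambda M\sqrt N g$. The result is dominated. By (\ref{window}) and
(\ref{dom}) the cutoff changes it by at most $M\sqrt{2M'}\,C_t/\lambda$ in
$\|\cdot\|_*$. Taking first $M'$ and then $\lambda$ large shows that
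$K_0h\in\cal D$. This proves the claim.

By the Stone--Weierstrass theorem, $F(H_0)\in\cal A$ for every continuous $F$
of compact support. Let $\cal B$ be the set of operators $O$, possibly
unbounded, such that for each such $F$ there is another such function $F_1$,
independent of $N$, with
\[
OF(H_0)=F_1(H_0)\,OF(H_0)\in{\cal A}.
\]
This set is again an algebra. The fourth step is to show that {\em $e^{ip}$ and
$U'$ belong to $\cal B$.}

The operators $e^{itH_0}$ belong to $\cal B$. So do $e^{\pm2\pi iX}$, which are
multiplication operators that shift $p$ by a bounded amount. For $t=\mu/4\pi$,
\[
e^{ip}=-e^{-2\pi iX}e^{itH_0}e^{2\pi iX}e^{-itH_0},
\]
and hence $e^{ip}\in\cal B$.

To reach $U'$ we start from the density. Let $\zeta$ be a Schwartz function
whose Fourier transform $\hat\zeta(q)=\int\zeta(x)e^{-iqx}dx$ has compact
support, and let $\zeta_N$ be its periodization on the ring. Consider the
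multiplication operator
\[
\rho(\zeta)=\sum_j\zeta_N(x_j)=\int_0^N\zeta_N\,\psi^\dagger\psi\,dx
=\frac1N\sum_{k,k'}\hat\zeta(k-k')\,a_k^\dagger a_{k'} .
\]
On the range of $F(H_0)$ all levels beyond a fixed momentum are empty. Only
bounded $k$ and $k'$ then contribute, so $\rho(\zeta)$ changes $H_0$ by a
bounded amount. Applying the first formula in (\ref{field}) to the truncated
fields, we get
\begin{equation}
\|\rho(\zeta)F(H_0)\|\le C\,\|\zeta\|_{L^1(\mathbb R)},
\label{rho}
\end{equation}
where $C$ depends only on $F$ and the support of $\hat\zeta$. Using this twice
gives $\|\rho(\zeta)^2F(H_0)\|\le C$. If we set $\rho(\zeta)$ to zero where its
modulus exceeds $\lambda$, we obtain a bounded multiplication operator and
change $\rho(\zeta)F(H_0)$ by at most $C/\lambda$ in norm. Therefore
$\rho(\zeta)\in\cal B$.

For a real function $w$ write $a(w)=N^{-1/2}\sum_kw(k)a_k$. Let $w$ and $w'$ be
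smooth, with disjoint compact supports. The map
$(k,k')\mapsto(q,\Omega)=(k-k',k^2-k'^2)$ is a diffeomorphism from
$\{k\ne k'\}$ onto $\{q\ne0\}$. Hence $w(k)w'(k')=G(k-k',k^2-k'^2)$ for all $k$
and $k'$, with a smooth $G$ of compact support. Define $\zeta_t$ by
$G(q,\Omega)=\int\hat\zeta_t(q)e^{it\Omega}dt$. Then we have the exact identity
\begin{equation}
a^\dagger(w)\,a(w')=\int_{-\infty}^\infty
e^{itH_0}\rho(\zeta_t)\,e^{-itH_0}\,dt .
\label{hop}
\end{equation}
The function $\zeta_t(x)$ is a Schwartz function of $(t,x)$, and all
$\hat\zeta_t$ are supported in one compact set. After multiplication by
$F(H_0)$ the integrand acts between two fixed bounded ranges of energy. By
(\ref{rho}) it is then norm continuous and integrable in $t$, uniformly in $N$.
Its Riemann sums lie in $\cal A$ and converge uniformly in $N$. So
$a^\dagger(w)a(w')\in\cal B$.

Given $F$ and $w$, choose $w'\ne0$ supported beyond the support of $w$, and so
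far out that $a(w')F(H_0)=0$. The anticommutation relations give
\[
\bigl(a^\dagger(w)a(w')\bigr)\bigl(a^\dagger(w')a(w)\bigr)F(H_0)
=\Bigl(\frac1N\sum_kw'(k)^2\Bigr)\,a^\dagger(w)a(w)F(H_0).
\]
The numerical factor has a positive limit, so
$a^\dagger(w)a(w)F(H_0)\in\cal A$. By (\ref{field}),
$\|a(w)-a(1_{J_i})\|_*^2=\int|w-1_{J_i}|^2dk/2\pi$. The same conclusion
therefore holds for the indicator function $w=1_{J_i}$. The operator
$a^\dagger(1_{J_i})a(1_{J_i})$ changes $H_0$ by a bounded amount, so it is in
$\cal B$. It equals $n_i/N$ times $d_i^\dagger d_i$ or $1-d_i^\dagger d_i$, and
$n_i/N$ has a positive limit. Thus
$U'=\prod_i\bigl(1+(e^{i\vartheta_i}-1)d_i^\dagger d_i\bigr)$ is in $\cal B$,
as claimed.

We can now finish the proof of (\ref{gap}). Fix $\ell\ge1$ with
$\pi^2/(4\mu\ell^2)\le\frac1{32}$, and take $U'$ from (\ref{local}). Let
$\chi(X)=\ell^{-1/2}\cos(\pi X/2\ell)$ for $|X|\le\ell$ and $\chi=0$ otherwise.
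Put $h=\sqrt N\chi(X)g$. The vectors $h$ and $\Theta h$ are normalized and
dominated. A shift-invariant density becomes independent of $X$ when integrated
over the host coordinates, and $\int\chi\chi'\,dX=0$. Multiplying $g$ or $\Psi$
by $\sqrt N\chi$ therefore raises its energy by exactly
$\mu^{-1}\int\chi'^2dX=\pi^2/(4\mu\ell^2)$. So (\ref{local}) applies to both
$h$ and $\Theta h$ for large $N$, and both have $\langle H_0\rangle\le C$.

The unitary operator $Y=e^{ip}U'$ belongs to $\cal B$. Take $0\le F\le1$ with
$F=1$ on $[0,\lambda]$. Then $1-F(H_0)$ maps both $h$ and $\Theta h$ to vectors
of norm at most $C\lambda^{-1/2}$, while $YF(H_0)\in\cal A$. Letting
$\lambda\to\infty$ gives $\|[Y,\Theta]h\|_*=0$. Since $e^{i\hat P}=e^{ip}U$,
two uses of (\ref{local}) yield
\[
\bigl\|[e^{i\hat P},\Theta]h\bigr\|_*\le\tfrac12+\tfrac12=1 .
\]
On the other hand $e^{i\hat P}\Theta=e^{iP}\Theta e^{i\hat P}$, a relation of
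the kind used by Lieb, Schultz and Mattis \cite{LSM}. The norm on the left is
thus $|e^{iP}-1|\ge\sqrt2$ for every $N$. This contradiction excludes
(\ref{contra}), and so (\ref{gap}) and (\ref{disp}) are proved.

Multiplying a real ground state of zero momentum by $e^{iPX}$ gives
$E(P)-E\le P^2/\mu$. For $0<|P|\le\pi$ the effective mass, in units of $m$,
therefore satisfies
\begin{equation}
\mu\ \le\ \frac{P^2}{E(P)-E}\ \le\ \frac1c
\label{mass}
\end{equation}
uniformly in $N$. No finite coupling makes the impurity infinitely heavy.

We now restore the flux. Expanding (\ref{ham}), we have
\begin{equation}
H(\alpha,\beta)=H-2A\hat P+2\Bigl(A-\frac B\mu\Bigr)p+NA^2+\frac{B^2}\mu .
\label{expand}
\end{equation}
Let ${\cal E}(\phi)$ be its ground state energy. A real ground state of $H$,
used as a trial state, gives
\begin{equation}
{\cal E}(\phi)\le E+NA^2+B^2/\mu .
\label{upper}
\end{equation}
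For the lower bound, let $\Phi$ be a normalized ground state of
$H(\alpha,\beta)$ with definite total momentum. Write this momentum as
$2\pi n+P$, with $n$ an integer and $|P|\le\pi$. The state
$f=\exp(-2\pi in\sum_jx_j/N)\,\Phi$ has momentum $P$. The energy
${\cal E}(\phi)$ is the expectation of (\ref{expand}) in $f$, with $A$ replaced
by $A'=2\pi(\alpha-n)/N$.

Put $\xi=\langle H\rangle_f-E$. The diamagnetic inequality
$\bigl|\partial_X|f|\bigr|\le|(p-s)f|$ \cite{LL} shows that
$\xi-2s\langle p\rangle_f/\mu+s^2/\mu\ge0$ for all real $s$. This and
(\ref{disp}) give
\begin{equation}
\langle p\rangle_f^2\le\mu\xi,\qquad P^2\le\xi/c .
\label{moments}
\end{equation}
It follows that
\[
2|A'P|\le\frac\xi4+\frac{4A'^2}{c},\qquad
2\Bigl|\Bigl(A'-\frac B\mu\Bigr)\langle p\rangle_f\Bigr|
\le\frac\xi2+4\mu A'^2+\frac{4B^2}\mu .
\]
With $C_0=4\mu+4/c$ we obtain
\begin{equation}
{\cal E}(\phi)\ge E+\frac\xi4+(N-C_0)A'^2-\frac{3B^2}\mu .
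\label{lower}
\end{equation}
Now $A'^2\ge A^2$ and $|A|,|B|\le\pi/N$. For $N>C_0$, the bounds (\ref{upper})
and (\ref{lower}) therefore give, for every flux,
\begin{equation}
\Bigl|{\cal E}(\phi)-E-\frac{4\pi^2\alpha^2}{N}\Bigr|\le\frac C{N^2},
\qquad
\frac\xi4+(N-C_0)(A'^2-A^2)\le\frac C{N^2}.
\label{energy}
\end{equation}
If $n\ne0$, then $A'^2-A^2\ge(2\pi/N)^2(1-2|\alpha|)$. So $n=0$ whenever
$|\alpha|\le\frac12-C/N$, with $C$ large enough. In that case $f=\Phi$, and
(\ref{moments}) and (\ref{energy}) show that $P$ and $\langle p\rangle_\Phi$
are $O(1/N)$.

The current is the expectation of $-\partial H(\alpha,\beta)/\partial\phi$,
namely
\[
I(\phi)=\frac{4\pi}N\Bigl(P-\langle p\rangle_\Phi-NA
+\frac\nu\mu\bigl(\langle p\rangle_\Phi-B\bigr)\Bigr).
\]
The current operator commutes with $\hat P$, so the estimate extends to
superpositions of degenerate ground states. We have thus proved the main result.
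{\em For every $0<\mu<\infty$, every real $\nu$ and every $V$ as above, there
is a constant $C$ such that, for all large $N$ and in every ground state,}
\begin{equation}
\bigl|\,I(\phi)+I_0\,\alpha\,\bigr|\ \le\ C\,\frac{I_0}N
\qquad\mbox{whenever }\ |\alpha|\le\frac12-\frac CN .
\label{main}
\end{equation}
Outside windows of width $O(1/N)$ around its jumps, the sawtooth (\ref{clean})
is reproduced with a relative error $O(1/N)$.

The mass and the charge of the impurity enter at the next order, and the error
in (\ref{main}) cannot be reduced. Already for $V=0$ one has
$I=-I_0\bigl(\alpha+\nu\beta/(\mu N)\bigr)$. This correction depends on the
mass, unlike the one proposed in Ref.~\cite{LM}. If the impurity has the same
ratio of charge to mass as the host, $\nu=\mu$, we can give the correction
exactly near zero flux. Take hard-core bosons or an odd number of electrons,
and $|\phi|<\min(c/2,1/4)$. Since $c\le1/\mu$, we have $B=\mu A$, and the term
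in $p$ drops out of (\ref{expand}). A sector with $2\pi/N\le|P|\le\pi$ then
lies above the sector $P=0$ by at least $cP^2-2|AP|>0$. Hence
$I=-I_0(1+\mu/N)\phi$ exactly, for any $V$, on an interval that does not shrink
as $N$ grows.

The impurity has to be both mobile and penetrable. For $\mu=\infty$ it is a
fixed scatterer, and the current differs from (\ref{clean}) by an amount of
order $I_0$ unless the transmission at the Fermi level is perfect \cite{GP}.
For a contact potential with $v=+\infty$, the coordinates $y_j=x_j-X$ stay in
$(0,N)$, and the center of mass $X+\sum_jy_j/(N+\mu)$ separates. The components
of the vector potential along the $y_j$ can be gauged away. What remains is the
energy $(P-NA-B)^2/(N+\mu)$ of the center of mass, so that
\[
{\cal E}(\phi)-{\cal E}(0)=\frac{4\pi^2}{N^2(N+\mu)}\,
{\rm dist}\bigl((N+\nu)\phi,\mathbb Z\bigr)^2 .
\]
The period is now $1/(N+\nu)$, and the current is only of order $I_0/N$. This
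is the fractional Aharonov--Bohm effect known from the Hubbard ring
\cite{Frac}. By (\ref{main}), the limit $N\to\infty$ therefore commutes neither
with $v\to\infty$ nor with the passage to a fixed scatterer.

Two limitations should be stated. The proof of (\ref{gap}) is indirect and
gives no value for $c$. It also uses the free-fermion form of the host, so it
does not cover bosons with a finite contact repulsion. For those the arguments
leading to (\ref{mult}), and from (\ref{disp}) to (\ref{main}), are unchanged.
Suppose that $V\ge0$ and that every host state of momentum $q$ with
$[q]\ge\pi/4$ has excitation energy at least $\gamma>0$, as in Lieb's solution
\cite{Lieb}. Dropping $W$ in $E(P)$, and using the uncoupled ground state as a
trial state for $E$, gives (\ref{gap}) with
$\Delta=\min\bigl(\gamma,\pi^2/(16\mu)\bigr)-V(\mathbb R)$. So (\ref{main})
holds for these bosons when this number is positive. Stronger coupling to such
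a host is left open.

To summarize, we have determined the persistent current of a hard-core gas with
one mobile impurity for all finite masses, charges and coupling strengths,
without assuming integrability. The dispersion of the impurity lies above a
parabola that does not depend on the size of the ring, so its effective mass
stays finite. As a consequence the impurity changes the sawtooth current only
at relative order $1/N$.

\begin{thebibliography}{99}
\bibitem{BY} N. Byers and C. N. Yang, Phys. Rev. Lett. {\bf 7}, 46 (1961);
M. B\"uttiker, Y. Imry and R. Landauer, Phys. Lett. A {\bf 96}, 365 (1983).
\bibitem{Cheung} H.-F. Cheung, Y. Gefen, E. K. Riedel and W.-H. Shih,
Phys. Rev. B {\bf 37}, 6050 (1988).
\bibitem{MWL} A. M\"uller-Groeling, H. A. Weidenm\"uller and C. H. Lewenkopf,
Europhys. Lett. {\bf 22}, 193 (1993).
\bibitem{GP} A. O. Gogolin and N. V. Prokof'ev, Phys. Rev. B {\bf 50}, 4921
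(1994), arXiv:cond-mat/9311026.
\bibitem{LM} Y.-Q. Li and Z.-S. Ma, arXiv:cond-mat/9607004.
\bibitem{McG1} J. B. McGuire, J. Math. Phys. {\bf 5}, 622 (1964).
\bibitem{McG2} J. B. McGuire, J. Math. Phys. {\bf 6}, 432 (1965);
{\bf 7}, 123 (1966).
\bibitem{Unal} F. N. \"Unal, B. Het\'enyi and M. \"O. Oktel, arXiv:1504.02210.
\bibitem{Lam} A. Lamacraft, Phys. Rev. B {\bf 79}, 241105 (2009),
arXiv:0810.4163.
\bibitem{GC} S. Giraud and R. Combescot, Phys. Rev. A {\bf 79}, 043615 (2009),
arXiv:0902.0949.
\bibitem{Brau} F. Brauneis, A. Ghazaryan, H.-W. Hammer and A. G. Volosniev,
arXiv:2301.10488.
\bibitem{Lych} O. Lychkovskiy, arXiv:1308.6260; arXiv:1403.7408.
\bibitem{Polzer} S. Polzer, arXiv:2607.05286.
\bibitem{Gir} M. Girardeau, J. Math. Phys. {\bf 1}, 516 (1960).
\bibitem{Bloch} F. Bloch, Phys. Rev. A {\bf 7}, 2187 (1973).
\bibitem{LL} E. H. Lieb and M. Loss, {\em Analysis}, 2nd ed.
(American Mathematical Society, 2001), Theorems 6.17 and 7.21.
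\bibitem{LT} E. H. Lieb and L. E. Thomas, Commun. Math. Phys. {\bf 183}, 511
(1997).
\bibitem{AM} S. Albeverio and Z.-M. Ma, J. Funct. Anal. {\bf 99}, 332 (1991).
\bibitem{LSM} E. Lieb, T. Schultz and D. Mattis, Ann. Phys. (N.Y.) {\bf 16},
407 (1961).
\bibitem{Frac} F. V. Kusmartsev, J. Phys.: Condens. Matter {\bf 3}, 3199
(1991); N. Yu and M. Fowler, Phys. Rev. B {\bf 45}, 11795 (1992).
\bibitem{Lieb} E. H. Lieb, Phys. Rev. {\bf 130}, 1616 (1963).
\end{thebibliography}

\end{document}
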